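\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\III}{\mathrm{III}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\GOE}{\mathrm{GOE}}
\DeclareMathOperator{\tr}{tr}

\title[Ricci curvature and the first eigenvalue of minimal submanifolds]
{How much Ricci curvature forces a minimal submanifold to be immersed by its
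first eigenfunctions?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the optimal lower bound on the Ricci curvature that forces a closed,
minimally immersed $n$--dimensional submanifold of the unit sphere to have first
Laplace eigenvalue $n$. In every dimension $n\geq2$, with no restriction on the
codimension, the threshold is $n(n-1)/(2(n+1))$. Above it the first eigenspace
is spanned by the coordinate functions and the submanifold is simply connected.
At the threshold, the only exceptions are the real Veronese variety and its
double cover. The topological statement is a special case of a sharp criterion
for arbitrary submanifolds of Euclidean space. As an application, a problem of
Tang and Yan on the extension of Yau's eigenvalue conjecture to higher
codimension has a positive answer for all submanifolds of reach at least $\pi/4$.
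\end{abstract}

\maketitle

\section{Introduction}

\subsection{How much Ricci curvature is needed?}
Throughout, $(M,g)$ is a closed connected Riemannian manifold of dimension
$n\geq 2$, and $\lambda_1$ is the first positive eigenvalue of $-\Delta$. An
isometric immersion $x$ of $M$ into a unit sphere is minimal exactly when
$\Delta x=-nx$ \cite{Tak}. Minimal submanifolds therefore have $\lambda_1\leq n$,
and it is a classical problem to decide when equality holds.

Yau conjectured that it always does for embedded hypersurfaces
\cite[Problem 100]{Yau}. For these, Choi and Wang proved $\lambda_1\geq n/2$
\cite{CW}, and the conjecture is known in the isoparametric case \cite{TY} and,
very recently, for constant scalar curvature \cite{Chen}. Much less is known in
higher codimension, where $M$ does not bound a domain. The results of
\cite{TY,TXY} concern focal submanifolds of isoparametric families, and their
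proofs use the isoparametric foliation of the ambient sphere.

We study the following property of a minimal immersion $x$:
\begin{equation}\label{F}\tag{F}
\lambda_1=n,\quad\text{and the first eigenspace is spanned by the coordinates of }x.
\end{equation}
The standard hypothesis for bounding $\lambda_1$ from below is $\Ric\geq\rho g$,
which leads to the question:
\[
\textit{For which $\rho$ does $\Ric\geq\rho g$ imply \eqref{F}, in any codimension?}
\]
The Lichnerowicz estimate $\lambda_1\geq n\rho/(n-1)$ gives $\lambda_1=n$ only
for $\rho=n-1$, that is, for great spheres. We show that a little less than half
of this curvature is enough, and we find the exact threshold. Two examples
indicate what to expect.

\begin{example}[Symmetric matrices of rank one]\label{ex:veronese}
Let $\Sym(n+1)$ be the space of real symmetric matrices of size $n+1$, with the
scalar product $\tr(ST)$. The map
\begin{equation}\label{eq:minver}
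S^n\ni\xi\longmapsto\sqrt{\frac{n+1}{n}}\left(\xi\xi^t-\frac{I}{n+1}\right)
\end{equation}
is a minimal immersion into the unit sphere of $\Sym(n+1)$. Its induced metric
has constant curvature $n/(2(n+1))$, so that $\Ric=\rho_n g$ with
\[
\rho_n:=\frac{n(n-1)}{2(n+1)}=\frac n2-1+\frac1{n+1}.
\]
Its first eigenvalue is $n^2/(2(n+1))<n$, and \eqref{F} fails. The map is
two--to--one and descends to the minimal Veronese embedding of $\RP^n$.
\end{example}

\begin{example}[Rectangular matrices of rank one, and products]\label{ex:segre}
Let $1\leq a\leq b$ and $n=a+b$. The map $(\xi,\zeta)\mapsto\xi\zeta^t$ is a
minimal isometric embedding of $(S^a\times S^b)/\{\pm1\}$ into a unit sphere, and
$\Ric\geq(a-1)g$. The harmonic quadratic forms in $\xi$ are eigenfunctions with
eigenvalue $2(a+1)$, orthogonal to the coordinates. For $n\geq4$ and
$a=\lfloor n/2\rfloor-1$ this is an embedded submanifold with
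$\Ric\geq(\lfloor n/2\rfloor-2)g$ for which \eqref{F} fails.

If $x_1,x_2$ are minimal immersions of dimensions $n_1,n_2$ and $n=n_1+n_2$, then
so is their \emph{minimal product} $(\sqrt{n_1/n}\,x_1,\sqrt{n_2/n}\,x_2)$. The
eigenvalues and Ricci curvatures of the $i$--th factor are multiplied by $n/n_i$.
Hence the condition $\Ric\geq\frac n2g$ is preserved by minimal products. It
holds, for instance, for all minimal products of spheres of dimension at least
two, so no sphere theorem is available in this range.
\end{example}

\subsection{The first eigenvalue}
Our first result says that Example \ref{ex:veronese} is the extremal case.

\begin{thm}[The Ricci threshold for the first eigenvalue]\label{thm:A}
Let $x$ be a minimal isometric immersion of $M^n$ into a unit sphere of any
dimension, and assume
\[
\Ric\geq\frac{n(n-1)}{2(n+1)}\,g .
\]
Then either \eqref{F} holds, or $M$ is a round sphere and $x$ is the map
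\eqref{eq:minver} followed by a linear isometric embedding.

Moreover, for any $\rho\in\R$, a minimal isometric immersion with
$\Ric\geq\rho g$ for which \eqref{F} fails satisfies
$\lambda_1\leq n(n-2\rho)/4$.
\end{thm}

Thus $\Ric\geq\rho g$ implies \eqref{F} if and only if $\rho>\rho_n$. The
extremal immersion is not injective. If only embeddings are allowed we do not
determine the best constant, but by Example \ref{ex:segre} it differs from
$\rho_n$ by less than $2$.

\begin{remark}
Itoh proved that a closed orientable minimal submanifold with \emph{sectional}
curvature at least $n/(2(n+1))$ is totally geodesic or a Veronese manifold
\cite{Ito}. Theorem \ref{thm:A} has the same model, but only assumes the
corresponding Ricci bound. Classification theorems under Ricci pinching, starting
with Ejiri's for $\Ric\geq(n-2)g$ \cite{Eji}, need much larger constants when $n$
is large.
\end{remark}

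\subsection{The reach and a problem of Tang and Yan}
Tang and Yan proved \eqref{F} for the focal submanifolds $M^n\subset S^{n+p}$ of
isoparametric hypersurfaces with four principal curvatures, provided that
$n\geq2p+1$ \cite[Theorem 1.3]{TY}. As an extension of Yau's conjecture, they
asked whether $\lambda_1=n$ for all closed minimal submanifolds in this range of
dimensions.

Some further hypothesis is necessary. Take $(a,b)=(1,5)$ in Example
\ref{ex:segre} and form the minimal product with a sphere of large dimension. The
result is embedded and orientable, has codimension $6$, and has
$\lambda_1\leq2n/3$. (Minimal products were brought to bear on this problem by
Wang and Wang \cite{WW}.)

The focal submanifolds above have principal curvatures $1,0,-1$ along every unit
normal \cite{Mun}, and hence focal radius $\pi/4$. This property alone turns out
to be sufficient. Recall that the focal radius of an embedded submanifold is at
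least its reach, that is, its normal injectivity radius.

\begin{cor}[Submanifolds of large reach]\label{cor:B}
Let $M^n\to S^{n+p}$ be a minimal immersion with focal radius at least
$r\in(0,\pi/2]$. If
\[
p\cot^2r<\frac{(n-1)(n+2)}{2(n+1)},
\]
then \eqref{F} holds and $M$ is simply connected. In particular, this is the case
for every closed minimal submanifold with $n\geq2p+1$ whose reach, or just whose
focal radius, is at least $\pi/4$.
\end{cor}

This contains \cite[Theorem 1.3]{TY}, with the same range of dimensions, and uses
no isoparametric structure. For $p=1$ it gives Yau's conjecture only under a
bound on the principal curvatures; the general conjecture is not settled here.

\subsection{The fundamental group and random shape operators}
The constant $\rho_n$ also governs the fundamental group, and here minimality can
be dropped. Let $x\colon M\to\R^N$ be any isometric immersion, with second
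fundamental form $B$. Its \emph{third fundamental form} is
\[
\III(v,w):=\sum_{i=1}^n\langle B(v,e_i),B(w,e_i)\rangle ,
\]
where $e_1,\dots,e_n$ is an orthonormal basis of the tangent space. If $L$ is the
shape operator along a standard Gaussian normal vector, then $\III$ and $\Ric$
are second moments of this random matrix:
\begin{equation}\label{eq:moments}
\III=\E\,[L^2],\qquad \Ric=\E\,[(\tr L)L-L^2].
\end{equation}
For the Veronese variety, $L$ is a GOE matrix plus an independent Gaussian
multiple of the identity (see \cite{CLR} and Proposition \ref{prop:goe}), and the
ratio of $\Ric$ to $\III$ is $(n-1)/(n+3)$.

\begin{thm}[The Ricci threshold for the fundamental group]\label{thm:C}
Let $x\colon M^n\to\R^N$ be an isometric immersion such that
\begin{equation}\label{eq:pinch}
\Ric\geq\frac{n-1}{n+3}\,\III .
\end{equation}
Then either $M$ is simply connected, or $M$ is a round $\RP^n$ and $x$ is the
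Veronese embedding $[\xi]\mapsto\xi\xi^t$, up to a similarity.

In particular, a closed minimal submanifold of a unit sphere with
$\Ric\geq\rho_ng$ is simply connected, unless it is the minimal Veronese
embedding of $\RP^n$.
\end{thm}

\begin{remark}
The closest earlier results come from second variation arguments. The condition
$\Ric>\III$ implies $\pi_1(M)=\pi_2(M)=0$, by the work of Howard and Wei
\cite{HW} and Ohnita \cite{Ohn} on stable harmonic maps. For minimal submanifolds
of spheres it reads $\Ric>\frac n2g$; see Dajczer and Vlachos \cite{DV} for the
topology under Ricci bounds of this size and larger.

For closed geodesics, the method of Lawson and Simons \cite{LS,Xin} only needs
$\Ric(v,v)>\III(v,v)-|B(v,v)|^2$ for all unit vectors $v$. This condition
involves the normal curvatures, and is not a consequence of \eqref{eq:pinch}.
Since $|B(v,v)|\geq1$ in the unit sphere, it gives simple connectivity of minimal
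submanifolds with $\Ric>\frac{n-1}2g$. Theorem \ref{thm:C} lowers this constant
to its optimal value in every dimension, and identifies the case of equality.
\end{remark}

\subsection{The integral identity}
Both theorems follow from one identity, Theorem \ref{thm:identity}. Given an
eigenfunction $u$ with eigenvalue $\lambda$, we evaluate the quadratic form of
$-\Delta-\lambda$ on the functions
\begin{equation}\label{eq:test}
\varphi_a[u]:=\langle\nabla x_a,\nabla u\rangle+\frac{2\lambda}{n}\,x_au,
\qquad a=1,\dots,N,
\end{equation}
where $x_1,\dots,x_N$ are the coordinates of $x$, and we sum over $a$.

Each of the two terms has a history. Products $x_au$ are the test functions of
Payne, P\'olya and Weinberger \cite{PPW}, used on minimal submanifolds by Yang
and Yau \cite{YY}. Summing a quadratic form over the fields $\nabla x_a$ is the
device of \cite{LS,HW,Ohn}, and the ambient components of a tangent field were
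used as test functions by Ros \cite{Ros}. The combination \eqref{eq:test} is
sharp because, for the Veronese immersion of the sphere, it sends first
eigenfunctions to first eigenfunctions. This property also characterizes that
immersion (Proposition \ref{prop:rigid}).

\section{Preliminaries}

\subsection{The fundamental forms}
Let $x\colon M\to\R^N$ be an isometric immersion. We write
$\Delta=\operatorname{div}\nabla$, and we identify symmetric bilinear forms with
endomorphisms by means of $g$. The components of $B$ are the Hessians
$\nabla^2x_a$, and $H:=\tr B=\Delta x$. Since $dx$ is isometric and $B$ takes
normal values, for tangent vectors $v,w,z$ we have
\begin{align}
\sum_a dx_a(v)\,dx_a(w)&=g(v,w),\label{eq:s1}\\
\sum_a dx_a(v)\,\nabla^2x_a(w,z)&=0,\label{eq:s2}\\
\sum_a|\nabla^2x_a(v,\cdot)|^2&=\III(v,v).\label{eq:s3}
\end{align}
The trace of the Gauss equation is
\begin{equation}\label{eq:gauss}
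\Ric=\langle B,H\rangle-\III .
\end{equation}
The shape operator along a normal vector $\eta$ is
$L_\eta=\langle B,\eta\rangle$. For an orthonormal normal frame $(\eta_\alpha)$
we have $\III=\sum_\alpha L_{\eta_\alpha}^2$ and
$\langle B,H\rangle=\sum_\alpha(\tr L_{\eta_\alpha})L_{\eta_\alpha}$, which gives
\eqref{eq:moments}. We set
\[
P:=(n+3)\Ric-(n-1)\III ,
\]
so that \eqref{eq:pinch} says $P\geq0$.

\subsection{Minimal submanifolds of spheres}
Suppose that $x$ is a minimal immersion into the unit sphere $S^{n+p}$. Then
$H=-nx$ and $L_x=-I$, so $\langle B,H\rangle=ng$. By \eqref{eq:gauss},
\begin{equation}\label{eq:minimal}
\III=ng-\Ric,\qquad P=2(n+1)\,(\Ric-\rho_ng).
\end{equation}
If $\eta_1,\dots,\eta_p$ is an orthonormal frame normal to $M$ and tangent to the
sphere, then also
\begin{equation}\label{eq:ricsphere}
\Ric=(n-1)g-\sum_{\alpha=1}^pL_{\eta_\alpha}^2 .
\end{equation}
Along a unit normal $\eta$ tangent to the sphere, focal points occur at the
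distances $t\in(0,\pi)$ for which $\cot t$ is an eigenvalue of $L_\eta$. As
$L_{-\eta}=-L_\eta$, the focal radius is at least $r\in(0,\pi/2]$ exactly when
all these eigenvalues lie in $[-\cot r,\cot r]$.

\subsection{Three classical results}
We use the following facts about a closed connected manifold $M$.

\smallskip
\emph{Bochner's formula.} For every smooth function $u$,
\begin{equation}\label{eq:bochner}
\int_M|\nabla^2u|^2+\int_M\Ric(\nabla u,\nabla u)=\int_M(\Delta u)^2 .
\end{equation}

\emph{Obata's theorem} \cite{Oba}. If a nonconstant function satisfies
$\nabla^2u=-\kappa ug$ for a constant $\kappa>0$, then $M$ is isometric to the
round sphere of curvature $\kappa$. On this sphere $\lambda_1=n\kappa$, and the
first eigenfunctions are the linear functions.

\smallskip
\emph{The Cheeger--Gromoll theorem} \cite{CG}. If $\Ric\geq0$, the universal
cover of $M$ is isometric to the product of a Euclidean space and a compact
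manifold. In particular, $\pi_1(M)$ is finite if in addition $\Ric$ is positive
definite at one point.

\section{The Veronese variety}

Let $\nu\colon S^n\to\Sym(n+1)$ be the map $\nu(\xi)=\xi\xi^t$, and let
$\Sym_0(n+1)$ be the subspace of traceless matrices.

\begin{definition}
A map $x\colon S^n\to\R^N$ is a \emph{Veronese map} if
\[
x(\xi)=c+J\left(\xi\xi^t-\frac I{n+1}\right),
\]
where $c\in\R^N$ and $J\colon\Sym_0(n+1)\to\R^N$ is a positive multiple of a
linear isometric embedding.
\end{definition}

This is what ``up to a similarity'' means in Theorem \ref{thm:C}. The fibers of a
Veronese map are the pairs $\{\xi,-\xi\}$.

We first check that Veronese maps give equality in \eqref{eq:pinch}. Recall that
a $\GOE(n)$ matrix is a standard Gaussian vector of $\Sym(n)$. Its entries on and
above the diagonal are independent and centered, with variance $1$ on the
diagonal and $1/2$ off it. The description of the shape operator below is the
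quadratic case of a result of Cazzaniga, Lerario and Rosana \cite{CLR}, with the
radial normal direction added. We include the short computation.

\begin{proposition}\label{prop:goe}
The shape operator of $\nu$ along a standard Gaussian normal vector is
distributed as $G-\gamma I$, where $G\sim\GOE(n)$ and $\gamma\sim N(0,1)$ are
independent. Consequently
\[
\III=\frac{n+3}2\,g,\qquad\Ric=\frac{n-1}2\,g,
\]
and $P=0$ for every Veronese map.
\end{proposition}

\begin{proof}
Since $\nu$ is $O(n+1)$--equivariant, it suffices to work at one point $\xi$. For
a unit vector $v\perp\xi$, the curve $\nu(\xi\cos t+v\sin t)$ has at $t=0$
velocity $\xi v^t+v\xi^t$, of norm $\sqrt2$, and acceleration $2(vv^t-\xi\xi^t)$.

The normal space therefore consists of the matrices $\eta=\gamma\,\xi\xi^t+G$,
where $G$ is a symmetric endomorphism of $\xi^\perp$. If we identify $v$ with the
unit tangent vector $(\xi v^t+v\xi^t)/\sqrt2$, then $B(v,v)=vv^t-\xi\xi^t$, and
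so $L_\eta=G-\gamma I$. Since $|\eta|^2=\gamma^2+\tr G^2$, the first claim
follows.

We have $\E[G^2]=\frac{n+1}2I$ and $\E[(\tr G)G]=I$. Hence
$\E[L^2]=\frac{n+3}2I$ and $\E[(\tr L)L]=(n+1)I$, and we conclude by
\eqref{eq:moments}. Finally, similarities preserve the bilinear forms $\Ric$ and
$\III$.
\end{proof}

The next statement handles the equality cases of both main theorems.

\begin{proposition}\label{prop:rigid}
Let $M$ be a round sphere with first eigenvalue $\lambda$, and let
$x\colon M\to\R^N$ be an isometric immersion. Suppose that, for every first
eigenfunction $u$, all the functions $\varphi_a[u]$ of \eqref{eq:test} belong to
the first eigenspace. Then $x$ is a Veronese map.
\end{proposition}

\begin{proof}
Replacing $(x,g)$ by $(tx,t^2g)$ divides $\varphi_a[u]$ by $t$. We may thus
assume that $M$ is the unit sphere of $\R^{n+1}$, so that $\lambda=n$.

For $u(\xi)=\langle w,\xi\rangle$ we have $\nabla u=w-u\,\xi$. Viewing
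$\nabla x_a(\xi)$ as a vector of $\R^{n+1}$ orthogonal to $\xi$, we get
\[
\varphi_a[u](\xi)=\langle\nabla x_a(\xi)+2x_a(\xi)\,\xi,\;w\rangle .
\]
By hypothesis this is linear in $\xi$ for every $w$. Hence there is a matrix
$S_a$ with $\nabla x_a(\xi)+2x_a(\xi)\xi=S_a\xi$. Taking the scalar product with
$\xi$ gives $x_a(\xi)=\frac12\langle S_a\xi,\xi\rangle$. In other words,
\[
x(\xi)=\Phi(\xi\xi^t)\quad\text{for a linear map }\Phi\colon\Sym(n+1)\to\R^N .
\]

Since $x$ is isometric, $|\Phi(\xi v^t+v\xi^t)|=1$ for every orthonormal pair
$\xi,v$. The quadratic form $q(S)=|\Phi(S)|^2-\frac12\tr S^2$ therefore vanishes
on all such matrices $\xi v^t+v\xi^t$. By Lemma \ref{lem:algebra} in Appendix
\ref{app}, it vanishes on $\Sym_0(n+1)$. So $x$ is a Veronese map, with
$c=\Phi(I)/(n+1)$ and $J=\Phi|_{\Sym_0(n+1)}$.
\end{proof}

\section{The integral identity}

In this section $x\colon M\to\R^N$ is an arbitrary isometric immersion. For
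$\lambda>0$ we write
\[
Q(f,h):=\int_M\bigl(\langle\nabla f,\nabla h\rangle-\lambda fh\bigr),
\qquad Q(f):=Q(f,f).
\]

\begin{theorem}\label{thm:identity}
Let $\Delta u=-\lambda u$ with $\lambda>0$ and $\int_Mu^2=1$, and put
$\varphi_a=\varphi_a[u]$. Then
\begin{equation}\label{eq:first}
\sum_aQ(\varphi_a)=\int_M(\III-\Ric)(\nabla u,\nabla u)-\frac{4\lambda^2}n .
\end{equation}
Moreover, if $T:=\nabla^2u+\frac\lambda nug$ is the traceless part of the
Hessian, then
\begin{equation}\label{eq:main}
(n-1)\sum_aQ(\varphi_a)+4\int_M|T|^2+\int_MP(\nabla u,\nabla u)=0 .
\end{equation}
\end{theorem}

\begin{proof}
Set $f_a=\langle\nabla x_a,\nabla u\rangle$ and $h_a=x_au$. By \eqref{eq:s1},
\begin{equation}\label{eq:fnorm}
\sum_a\int_Mf_a^2=\int_M|\nabla u|^2=\lambda .
\end{equation}
We compute the three terms of $\sum_aQ(\varphi_a)$ in turn.

Pointwise, $|\nabla h_a|^2=u^2|\nabla x_a|^2+\langle\nabla u,\nabla(x_a^2u)\rangle$.
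The last term integrates to $\lambda\int_Mh_a^2$, and $\sum_a|\nabla x_a|^2=n$.
Hence
\begin{equation}\label{eq:hh}
\sum_aQ(h_a)=n .
\end{equation}

Next, $(\Delta+\lambda)h_a=u\,\Delta x_a+2f_a$, and $\sum_af_a\Delta x_a=0$ by
\eqref{eq:s2}. Integrating by parts and using \eqref{eq:fnorm},
\begin{equation}\label{eq:fh}
\sum_aQ(f_a,h_a)=-\sum_a\int_Mf_a\,(\Delta+\lambda)h_a=-2\lambda .
\end{equation}

Finally, $df_a=\nabla^2x_a(\nabla u,\cdot)+\nabla^2u(\nabla x_a,\cdot)$. When we
take the squared norm and sum over $a$, the mixed term vanishes by
\eqref{eq:s2}. The other two are given by \eqref{eq:s3} and \eqref{eq:s1}:
\[
\sum_a|\nabla f_a|^2=\III(\nabla u,\nabla u)+|\nabla^2u|^2 .
\]
By \eqref{eq:fnorm} and \eqref{eq:bochner},
\begin{equation}\label{eq:ff}
\sum_aQ(f_a)=\int_M\bigl(\III(\nabla u,\nabla u)+|\nabla^2u|^2\bigr)-\lambda^2
=\int_M(\III-\Ric)(\nabla u,\nabla u).
\end{equation}

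Since $\varphi_a=f_a+\frac{2\lambda}nh_a$, equations \eqref{eq:hh},
\eqref{eq:fh} and \eqref{eq:ff} give
\[
\sum_aQ(\varphi_a)=\int_M(\III-\Ric)(\nabla u,\nabla u)
-\frac{8\lambda^2}n+\frac{4\lambda^2}n ,
\]
which is \eqref{eq:first}.

To eliminate $\lambda$, note that $|\nabla^2u|^2=|T|^2+\lambda^2u^2/n$. Bochner's
formula thus reads
\[
\frac{n-1}n\,\lambda^2=\int_M|T|^2+\int_M\Ric(\nabla u,\nabla u).
\]
Multiplying \eqref{eq:first} by $n-1$ and substituting, we obtain
\[
(n-1)\sum_aQ(\varphi_a)
=\int_M\bigl((n-1)\III-(n+3)\Ric\bigr)(\nabla u,\nabla u)-4\int_M|T|^2 ,
\]
which is \eqref{eq:main}.
\end{proof}

\section{The two Ricci thresholds}

When $P\geq0$, the last two terms of \eqref{eq:main} are nonnegative. In each of
the proofs below we choose $u$ so that the first term is nonnegative too.

\subsection{The first eigenvalue}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Suppose that \eqref{F} fails, and let $\lambda=\lambda_1\leq n$. Then there is a
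first eigenfunction $u$ with
\begin{equation}\label{eq:orth}
\int_Mu^2=1,\qquad\int_Mx_au=0\quad\text{for all }a .
\end{equation}
Indeed, if $\lambda<n$ then every first eigenfunction is orthogonal to the
coordinates. If $\lambda=n$, the coordinates span a proper subspace of the first
eigenspace, and we take $u$ in its orthogonal complement.

For any first eigenfunction satisfying \eqref{eq:orth}, integration by parts
gives
\[
\int_M\varphi_a[u]=\Bigl(\lambda+\frac{2\lambda}n\Bigr)\int_Mx_au=0 .
\]
By the variational characterization of $\lambda_1$ we get
$Q(\varphi_a[u])\geq0$, with equality only if $\varphi_a[u]$ lies in the first
eigenspace.

If $\Ric\geq\rho g$, then $\III-\Ric\leq(n-2\rho)g$ by \eqref{eq:minimal}. So
\eqref{eq:first} yields $0\leq(n-2\rho)\lambda-4\lambda^2/n$, which is the last
assertion of the theorem.

Now assume $\Ric\geq\rho_ng$, so that $P\geq0$ by \eqref{eq:minimal}. The three
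terms of \eqref{eq:main} are nonnegative, and hence all vanish. From $T=0$ and
Obata's theorem, $M$ is the round sphere of curvature $\lambda/n$. By
\eqref{eq:minimal}, $P$ is then a constant multiple of $g$. Since
$\int_MP(\nabla u,\nabla u)=0$, this constant is zero. Thus
$(n-1)\lambda/n=\rho_n$, that is,
\[
\lambda=\frac{n^2}{2(n+1)}<n .
\]

It follows that \emph{every} normalized first eigenfunction satisfies
\eqref{eq:orth}. For each of them, \eqref{eq:main} forces $Q(\varphi_a[u])=0$ for
all $a$, so the functions $\varphi_a[u]$ lie in the first eigenspace. By
Proposition \ref{prop:rigid}, $x$ is a Veronese map. The conditions $\int_Mx=0$
and $|x|=1$ give $c=0$ and fix the scale of $J$. Hence $x$ is the map
\eqref{eq:minver} followed by a linear isometric embedding.
\end{proof}

\subsection{The fundamental group}

\begin{proof}[Proof of Theorem \ref{thm:C}]
Since $\III\geq0$, the hypothesis gives $\Ric\geq0$. At a maximum point of
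$|x|^2$ we have $|v|^2+\langle x,B(v,v)\rangle\leq0$ for all tangent vectors $v$.
So $B(v,v)\neq0$ for $v\neq0$, and $\III$ is positive definite there. Then so is
$\Ric$, and $\Gamma:=\pi_1(M)$ is finite by the Cheeger--Gromoll theorem.

Assume that $\Gamma$ is nontrivial. Let $\widetilde M$ be the universal cover,
which is closed, and let $\tilde x\colon\widetilde M\to\R^N$ be the lift of $x$.
It is a $\Gamma$--invariant isometric immersion with $P\geq0$. Consider
\[
V:=\Bigl\{f\in C^\infty(\widetilde M):\ \sum_{\sigma\in\Gamma}f\circ\sigma=0\Bigr\}.
\]
This space is nonzero and contains no nonzero constant. Averaging over $\Gamma$
commutes with the projections onto the eigenspaces of $\Delta$, so all the
spectral components of a function in $V$ belong to $V$. Let $\lambda>0$ be the
smallest eigenvalue that has a nonzero eigenfunction in $V$. Expanding in
eigenfunctions, we see that $Q(f)\geq0$ for all $f\in V$, with equality only if
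$\Delta f=-\lambda f$.

Let $u\in V$ be any normalized eigenfunction with eigenvalue $\lambda$, and
define $\varphi_a[u]$ using $\tilde x$. The coordinates of $\tilde x$ are
$\Gamma$--invariant and $\Gamma$ acts by isometries. Therefore
$\varphi_a[u]\circ\sigma=\varphi_a[u\circ\sigma]$ for $\sigma\in\Gamma$, and by
linearity $\varphi_a[u]\in V$. All three terms of \eqref{eq:main}, applied on
$\widetilde M$, are thus nonnegative. We conclude that
\begin{equation}\label{eq:equality}
\nabla^2u=-\frac\lambda nug,\qquad
\Delta\varphi_a[u]=-\lambda\,\varphi_a[u]\quad\text{for all }a .
\end{equation}

By Obata's theorem, $\widetilde M$ is a round sphere and $\lambda$ is its first
eigenvalue. The group $\Gamma$ is a nontrivial subgroup of $O(n+1)$ acting freely
on this sphere, so it fixes no nonzero vector. Hence the average over $\Gamma$ of
any linear function is zero, and the whole first eigenspace lies in $V$.
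Therefore \eqref{eq:equality} holds for every first eigenfunction $u$, and
$\tilde x$ is a Veronese map by Proposition \ref{prop:rigid}.

The fibers of $\tilde x$ are the antipodal pairs, and $\tilde x$ is
$\Gamma$--invariant. A nontrivial element of $\Gamma$ has no fixed point, so it
must be $-I$. Thus $\Gamma=\{\pm I\}$, the manifold $M$ is a round $\RP^n$, and
$x$ is the Veronese embedding up to a similarity.

For a minimal immersion into a unit sphere, \eqref{eq:pinch} is equivalent to
$\Ric\geq\rho_ng$ by \eqref{eq:minimal}. The center and the scale are determined
as at the end of the proof of Theorem \ref{thm:A}.
\end{proof}

By Proposition \ref{prop:goe}, the Veronese embedding of $\RP^n$ satisfies
\eqref{eq:pinch} with equality. So no constant smaller than $(n-1)/(n+3)$ forces
simple connectivity, even with a strict inequality.

\subsection{Submanifolds of large reach}

\begin{proof}[Proof of Corollary \ref{cor:B}]
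By \eqref{eq:ricsphere} and the bound on the focal radius,
\[
\Ric\geq(n-1-p\cot^2r)\,g>\Bigl(n-1-\frac{(n-1)(n+2)}{2(n+1)}\Bigr)g=\rho_ng .
\]
The strict inequality excludes the exceptional cases of Theorems \ref{thm:A} and
\ref{thm:C}, in which $\Ric=\rho_ng$. This proves the first claim. If $r=\pi/4$
and $n\geq2p+1$, then
\[
p\cot^2r=p\leq\frac{n-1}2<\frac{(n-1)(n+2)}{2(n+1)},
\]
which proves the second.
\end{proof}

\appendix

\section{A lemma on quadratic forms}\label{app}

\begin{lemma}\label{lem:algebra}
Let $q$ be a quadratic form on $\Sym(n+1)$ such that $q(\xi v^t+v\xi^t)=0$ for
every orthonormal pair $\xi,v\in\R^{n+1}$. Then $q$ vanishes on $\Sym_0(n+1)$.
\end{lemma}

\begin{proof}
Let $S\in\Sym_0(n+1)$, let $b_0,\dots,b_n$ be an orthonormal basis of
eigenvectors of $S$, and put $D_i=b_ib_i^t$. For $i\neq j$, the vectors
$\xi=(b_i+b_j)/\sqrt2$ and $v=(b_i-b_j)/\sqrt2$ are orthonormal and
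$\xi v^t+v\xi^t=D_i-D_j$. Hence $q(D_i-D_j)=0$.

Put $C_i=D_i-D_0$ for $1\leq i\leq n$. Then $q(C_i)=0$ and $q(C_i-C_j)=0$ for all
$i,j$. By polarization, the bilinear form of $q$ vanishes on every pair
$(C_i,C_j)$, so $q$ vanishes on the span of the $C_i$. This span contains $S$,
because $\tr S=0$.
\end{proof}

\begin{thebibliography}{PPW56}

\bibitem[CG71]{CG}
J.~Cheeger and D.~Gromoll.
The splitting theorem for manifolds of nonnegative Ricci curvature.
\emph{J. Differential Geom.}, 6:119--128, 1971.

\bibitem[Che26]{Chen}
R.~Chen.
Yau's first eigenvalue conjecture for embedded minimal hypersurfaces with
constant scalar curvature.
arXiv:2611.26893, 2026.

\bibitem[CLR23]{CLR}
A.~Cazzaniga, A.~Lerario, and A.~Rosana.
What is the probability that a random symmetric tensor is close to rank-one?
arXiv preprint, 2023.

\bibitem[CW83]{CW}
H.~I. Choi and A.-N. Wang.
A first eigenvalue estimate for minimal hypersurfaces.
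\emph{J. Differential Geom.}, 18:559--562, 1983.

\bibitem[DV23]{DV}
M.~Dajczer and Th. Vlachos.
Ricci pinched compact submanifolds in spheres.
arXiv:2305.14151, 2023.

\bibitem[Eji79]{Eji}
N.~Ejiri.
Compact minimal submanifolds of a sphere with positive Ricci curvature.
\emph{J. Math. Soc. Japan}, 31:251--256, 1979.

\bibitem[HW86]{HW}
R.~Howard and S.~W. Wei.
Nonexistence of stable harmonic maps to and from certain homogeneous spaces and
submanifolds of Euclidean space.
\emph{Trans. Amer. Math. Soc.}, 294:319--331, 1986.

\bibitem[Ito78]{Ito}
T.~Itoh.
Addendum to my paper ``On Veronese manifolds''.
\emph{J. Math. Soc. Japan}, 30(1), 1978.

\bibitem[LS73]{LS}
H.~B. Lawson and J.~Simons.
On stable currents and their application to global problems in real and complex
geometry.
\emph{Ann. of Math.}, 98:427--450, 1973.

\bibitem[M\"un80]{Mun}
H.~F. M\"unzner.
Isoparametrische Hyperfl\"achen in Sph\"aren.
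\emph{Math. Ann.}, 251:57--71, 1980.

\bibitem[Oba62]{Oba}
M.~Obata.
Certain conditions for a Riemannian manifold to be isometric with a sphere.
\emph{J. Math. Soc. Japan}, 14:333--340, 1962.

\bibitem[Ohn86]{Ohn}
Y.~Ohnita.
Stability of harmonic maps and standard minimal immersions.
\emph{T\^ohoku Math. J.}, 38:259--267, 1986.

\bibitem[PPW56]{PPW}
L.~E. Payne, G.~P\'olya, and H.~F. Weinberger.
On the ratio of consecutive eigenvalues.
\emph{J. Math. and Phys.}, 35:289--298, 1956.

\bibitem[Ros06]{Ros}
A.~Ros.
One-sided complete stable minimal surfaces.
\emph{J. Differential Geom.}, 74:69--92, 2006.

\bibitem[Tak66]{Tak}
T.~Takahashi.
Minimal immersions of Riemannian manifolds.
\emph{J. Math. Soc. Japan}, 18:380--385, 1966.

\bibitem[TXY14]{TXY}
Z.~Tang, Y.~Xie, and W.~Yan.
Isoparametric foliation and Yau conjecture on the first eigenvalue, II.
\emph{J. Funct. Anal.}, 266:6174--6199, 2014.

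\bibitem[TY13]{TY}
Z.~Tang and W.~Yan.
Isoparametric foliation and Yau conjecture on the first eigenvalue.
\emph{J. Differential Geom.}, 94:521--540, 2013.

\bibitem[WW24]{WW}
C.~Wang and P.~Wang.
Morse index of minimal products of minimal submanifolds in spheres.
arXiv:2405.10856, 2024.

\bibitem[Xin84]{Xin}
Y.~L. Xin.
An application of integral currents to the vanishing theorems.
\emph{Sci. Sinica Ser. A}, 27:233--241, 1984.

\bibitem[Yau82]{Yau}
S.-T. Yau.
Problem section.
In \emph{Seminar on Differential Geometry}, Ann. of Math. Stud. 102, pages
669--706. Princeton University Press, 1982.

\bibitem[YY80]{YY}
P.~C. Yang and S.-T. Yau.
Eigenvalues of the Laplacian of compact Riemann surfaces and minimal
submanifolds.
\emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 7:55--63, 1980.

\end{thebibliography}

\end{document}
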